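\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\begin{document}

\begin{center}
{\Large Line shape of light scattered from a number-conserving\\
Bose--Einstein condensate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}


\begin{abstract}
We calculate the inelastic spectrum of resonant light scattered from a
condensate of $N$ atoms, keeping in full the deformation of the boson algebra
imposed by number conservation. For every $N$, the field correlation is a
matrix element of the evolution under a deformed Lorentz generator. One atom
gives the Mollow triplet, while for large $N$ the normalized correlation tends,
at any drive, to the spherical function $r/\sinh r$. Below the critical drive,
where the Gaussian approximation gives no inelastic light at all, we prove that
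the spectrum is an exponentially small factor times an explicit non-Lorentzian
line shape, with an error bound uniform in frequency.
\end{abstract}

\bigskip

PACS number(s): 03.65.Fd (Algebraic methods), 03.75.Fi (Bose condensation),
42.50.Ct (Interaction of light and matter)

\bigskip

Light scattering has been regarded as a natural probe of trapped
Bose--Einstein condensates (BEC) since the time of their first
realization~\cite{exp,java}. In the simplest theory the condensate mode is a
$c$-number, the excited mode is a driven linear oscillator, and all the light
is scattered elastically.

That theory gives up the conservation of the atom number $N$. It can be
restored with Gardiner's phonon operators~\cite{gardiner}, which at finite $N$
obey a deformed boson algebra~\cite{sun}. Mancini and Man'ko~\cite{mm} asked
what mark the deformation leaves on the scattered light. They kept it to first
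order in the coupling to the laser, dropped it from the coupling to the vacuum,
and linearized the fluctuations. The outcome was an inelastic peak, rational in
the frequency, whose height at fixed drive falls as a power of $N$. The
complete solution of the model, and its link with the Mollow
triplet~\cite{mollow}, were left open.

If the deformation is kept everywhere, the model is that of cooperative
resonance fluorescence~\cite{agarwal,dc}, also studied as a boundary time
crystal~\cite{iemini}. Its steady state is known exactly~\cite{puri}, and it
has a critical drive. Above this threshold, semiclassical theory gives a comb
of sidebands~\cite{dc,dh}, and Tindall~\cite{tindall} has recently constructed
the underlying oscillating modes with controlled errors. A large condensate at
fixed drive lies below the threshold. There the steady state is almost
pure~\cite{crss,br}, and in the Holstein--Primakoff approximation the inelastic
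spectrum vanishes identically~\cite{somech}. To our knowledge, the spectrum
that actually remains has not been determined.

Here, we shall determine it at resonance, the case plotted in Ref.~\cite{mm}.
We first remove the steady state from the correlation function by an exact
identity, valid for all $N$. We then obtain the large-$N$ limit in closed form
for every drive. Finally, we control the long-time behaviour below threshold,
which yields the spectral density itself, Eqs.~(\ref{shape}), (\ref{main}) and
(\ref{final}).

Let $a$ and $b$ annihilate atoms in the ground and excited states, and let
$B=a^\dagger b/\sqrt N$. At resonance, in the frame of the laser, the
number-conserving Hamiltonian of Ref.~\cite{mm} is
\begin{equation}\label{H}
H/\hbar=g\sqrt N\,(B^\dagger+B)+\sum_k\Delta_k c_k^\dagger c_k
+\sqrt N\sum_k\xi(k)\,(B^\dagger c_k+B c_k^\dagger)\,,
\end{equation}
where $g>0$ is the laser coupling and the $c_k$ are vacuum modes with detunings
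$\Delta_k$. The operators $S_-=\sqrt N B$, $S_+=\sqrt N B^\dagger$ and
$S_z=(b^\dagger b-a^\dagger a)/2$ form a spin $N/2$. As in Ref.~\cite{mm}, we
eliminate the vacuum in the Markov approximation and omit level
shifts~\cite{qnoise}. This gives
$\partial_t\rho=-ig[S_++S_-,\rho]+\gamma(2S_-\rho S_+-\{S_+S_-,\rho\})$, with
$2\gamma$ the one-atom decay rate. No further approximation will be made.

We introduce
\begin{equation}
n=N+1\,,\quad \tau=n\gamma t\,,\quad \alpha=\frac g\gamma\,,\quad
\lambda=\frac{2\alpha}{n}\,,\quad \kappa=\sqrt{1-\lambda^2}\,,
\end{equation}
so that the threshold is at $\lambda=1$. After the change of phase $b\to-ib$,
the drive is absorbed in a shift of the jump operator,
\begin{equation}\label{L}
\partial_\tau\rho=\cL\rho
=\frac1n\left(2J\rho J^\dagger-J^\dagger J\rho-\rho J^\dagger J\right),
\qquad J=S_--\alpha\,.
\end{equation}
Since $S_-$ is nilpotent, $J$ is invertible, and the steady state
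is~\cite{puri}
\begin{equation}
\rho_{\rm ss}=(J^\dagger J)^{-1}/Z\,,\qquad Z=\tr\,(J^\dagger J)^{-1}.
\end{equation}
The operator that radiates is $B$. With $\delta B=B-\langle B\rangle$, the
inelastic spectrum is
\begin{equation}
\cS(\omega)=\frac1{2\pi}\int dt\,e^{-i\omega t}
\langle\delta B^\dagger(t)\,\delta B(0)\rangle\,.
\end{equation}

Throughout, $(X,Y)=\tr X^\dagger Y$ and $\|X\|^2=(X,X)$. Adjoints of maps refer
to this product, and $\mathsf e=1/\sqrt n$ is the normalized identity matrix.
Our starting point is the observation that
\begin{equation}\label{K}
\cL^\dagger(J^\dagger Y)=J^\dagger\,\cK Y\,,\qquad
\cK Y=\frac1n\left(2J^\dagger YJ-JJ^\dagger Y-YJ^\dagger J\right),
\end{equation}
while $J\rho_{\rm ss}=(J^\dagger)^{-1}/Z$. In the regression formula
$\langle J^\dagger(\tau)J\rangle=\tr[(e^{\tau\cL^\dagger}J^\dagger)J\rho_{\rm ss}]$
the factors $J^\dagger$ and $(J^\dagger)^{-1}$ therefore cancel, and we get
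\begin{equation}\label{F}
\langle J^\dagger(\tau)J\rangle=\frac nZ\,F_N(\tau)\,,\qquad
F_N(\tau)=(\mathsf e,e^{\tau\cK}\mathsf e)\,.
\end{equation}
The steady state now enters only through the number $Z$. The function $F_N$ is
real, because $J$ is a real matrix.

Let $M_iY=[S_i,Y]$ and $PY=S_zY+YS_z$. Expanding Eq.~(\ref{K}), we find
\begin{equation}\label{split}
\cK=A_N-i\lambda M_y-\frac1nM_-M_+\,,\qquad
A_NY=\frac{S_+YS_--S_-YS_+}{n}=\frac{[M^2,P]\,Y}{2n}\,.
\end{equation}
The first two terms of $\cK$ are anti-Hermitian and $M_-=M_+^\dagger$, so
$e^{\tau\cK}$ is a contraction. Both $\cK$ and $\cK^\dagger$ annihilate
$(J^\dagger)^{-1}$.

There is no other undamped mode. Indeed, an eigenvector $Y$ with imaginary
eigenvalue must commute with $S_+$, and then $\cK Y=[J^\dagger Y,S_-]/n$.
Commuting this with $S_+$ gives $[J^\dagger Y,S_z]=0$. Thus $J^\dagger Y$
commutes with $S_+$ and $S_z$, and is a multiple of the identity. It follows
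that $F_N$ tends exponentially to $F_N(\infty)=n/(\alpha^2Z)$, which is the
elastic part. With $\nu=\omega/n\gamma$, we have
\begin{equation}\label{S}
\cS(\omega)=\frac{s_N(\nu)}{N\gamma Z}\,,\qquad
s_N(\nu)=\frac1\pi\int_0^\infty d\tau\,[F_N(\tau)-F_N(\infty)]\cos\nu\tau\,.
\end{equation}

We next expand in multipoles, as was done for $\cL$ itself in
Ref.~\cite{nemeth}. The pair $M_i$, $P$ is algebraically the angular momentum
and the $z$ component of the Runge--Lenz vector in the $n$th level of hydrogen.
Hence~\cite{pauli} there is an orthonormal basis $|l,m)$, with $0\le l\le N$
and $|0,0)=\mathsf e$, in which the $M_i$ have their standard form and
\[
P|l,m)=nf_{l+1}z_{l+1,m}|l+1,m)+nf_lz_{lm}|l-1,m)\,,
\]
where
\begin{equation}
f_l=\sqrt{1-\frac{l^2}{n^2}}\,,\qquad z_{lm}=\sqrt{\frac{l^2-m^2}{4l^2-1}}\,.
\end{equation}
By Eq.~(\ref{split}),
\begin{equation}\label{A}
A_N|l,m)=(l+1)f_{l+1}z_{l+1,m}|l+1,m)-lf_lz_{lm}|l-1,m)\,.
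\end{equation}

Thus $\cK$ is block tridiagonal in $l$. Let $\Lambda_l$ map $|l-1,m)$ to
$lf_lz_{lm}|l,m)$. Eliminating the multiplets from the top, we obtain the
Laplace transform of $F_N$ as the last term $G_0(\zeta)$ of the finite
continued fraction
\begin{equation}\label{cf}
G_l=\Big[\zeta+i\lambda M_y+\frac1nM_-M_+
+\Lambda_{l+1}^\dagger G_{l+1}\Lambda_{l+1}\Big]^{-1},\qquad G_{N+1}=0\,.
\end{equation}
Here $G_l$ acts on the $l$th multiplet and ${\rm Re}\,\zeta>0$. Then
$s_N(\nu)=\pi^{-1}{\rm Re}\,G_0(i\nu+0)$ for $\nu\ne0$, for any $N$ and any
drive. For one atom,
\[
G_0^{-1}=\zeta+\frac14\left[\zeta+1+\frac{\lambda^2}2
\left(\frac1\zeta+\frac1{\zeta+1}\right)\right]^{-1},
\]
and we recover the Mollow spectrum,
\begin{equation}
s_1(\nu)=\frac1\pi\,\frac{1+\nu^2+\lambda^2/2}
{(1+4\nu^2)\left[(\lambda^2+\frac12-\nu^2)^2+\frac94\nu^2\right]}\,.
\end{equation}

Let us now turn to large $N$. We identify the $|l,m)$ with the spherical
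harmonics on the unit sphere $x^2+y^2+z^2=1$, normalized for the uniform
probability measure, so that $\mathsf e=1$. Setting $f_l=0$ for $l\ge n$ extends
$e^{\tau\cK}$ to a contraction on all square-integrable functions, and does not
change $F_N$. The $z_{lm}$ are the matrix elements of $z=\cos\theta$. If we
replace $f_l$ by $1$ and drop the last term of $\cK$, we are left with
\begin{equation}
\cK_\infty=\tfrac12[M^2,z]-i\lambda M_y
=z+\sin\theta\,\partial_\theta-i\lambda M_y\,.
\end{equation}
This is $z$ plus the derivative along the mean-field flow~\cite{dc}
\begin{equation}\label{flow}
\dot x=z(x-\lambda)\,,\qquad \dot y=zy\,,\qquad \dot z=z^2-1+\lambda x\,.
\end{equation}
It generates a unitary group. In fact it is a boost plus a rotation in a
principal-series representation of the Lorentz group~\cite{knapp}, and $f_l$ is
the deformation function of the boost.

The function $\psi_\tau=e^{\tau\cK_\infty}1$ has the form
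$1/(\ell_0+\ell_xx+\ell_zz)$. Substitution gives $\dot\ell_0=-\ell_z$,
$\dot\ell_x=\lambda\ell_z$ and $\dot\ell_z=-\ell_0-\lambda\ell_x$, whence
\[
\ell_0=\frac{\cosh\kappa\tau-\lambda^2}{\kappa^2}\,,\qquad
\ell_x=\lambda(1-\ell_0)\,,\qquad \ell_z=-\frac{\sinh\kappa\tau}\kappa\,.
\]
These are entire in $\kappa^2$, so they hold for every $\lambda$. Since
$\ell_0^2-\ell_x^2-\ell_z^2=1$, we may write
$\psi_\tau=1/(\cosh r-\sinh r\cos\theta')$, with $r\ge0$ and with $\theta'$
measured from a suitable axis. Averaging over the sphere,
\begin{equation}\label{Xi}
\Xi(\tau)\equiv(1,\psi_\tau)=\frac r{\sinh r}\,,\qquad
\sinh\frac r2=\left|\frac{\sinh(\kappa\tau/2)}{\kappa}\right|.
\end{equation}
This is Harish-Chandra's spherical function~\cite{knapp}. For $\lambda>1$ the
same function appears in Ref.~\cite{tindall}, in the entanglement of two
coupled spins after a quench.

To estimate the error, we use $1-f_l\le l/n$, $z_{lm}\le1/\sqrt3$,
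$(l+1)^2\le2l(l+1)+1$ and $0\le M_-M_+\le M^2$. For a smooth function $\psi$ of
unit norm they give
\[
\|(\cK-\cK_\infty)\psi\|\le(3\|M^2\psi\|+1)/n\,.
\]
Differentiation shows that $M^2\psi_\tau=2\psi_\tau^2(\psi_\tau-\cosh r)$. Since
$e^{-r}\le\psi_\tau\le e^r$, we have $\|M^2\psi_\tau\|\le e^{2r}-1$. Duhamel's
formula then yields
\[
\|e^{\tau\cK}1-\psi_\tau\|\le\frac3n\int_0^\tau e^{2r(\tau')}d\tau'\,.
\]
The same bound holds for $e^{\tau\cK^\dagger}1-\psi_{-\tau}$. Writing
$F_N(\tau)=(e^{\tau\cK^\dagger/2}1,e^{\tau\cK/2}1)$, we obtain, for all $N$,
$\lambda$ and $\tau\ge0$,
\begin{equation}\label{err}
|F_N(\tau)-\Xi(\tau)|\le\frac6n\int_0^{\tau/2}e^{2r(\tau')}d\tau'
\le\frac3n\,(e^\tau-1)\,,
\end{equation}
where the last step uses $r(\tau)\le\tau$. By L\'evy's continuity theorem, the
normalized spectral measure of $J$ converges weakly, at any fixed $\lambda$, to
the Fourier transform of $\Xi$.

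Below threshold, this transform is best computed in the coordinates
$(\eta,\varphi)$ defined by
\[
(x,y,z)=\frac{(\lambda\cosh\eta+\cos\varphi,\ \kappa\sin\varphi,\
-\kappa\sinh\eta)}{D(\eta,\varphi)}\,,\qquad
D=\cosh\eta+\lambda\cos\varphi\,.
\]
The flow (\ref{flow}) becomes $\dot\eta=\kappa$, $\dot\varphi=0$, and the
uniform measure is $\kappa^2d\eta\,d\varphi/4\pi D^2$. Along the flow
$\dot D=-zD$, so $\psi_\tau=D(\eta,\varphi)/D(\eta+\kappa\tau,\varphi)$.
Therefore
\begin{equation}\label{pulses}
\Xi(\tau)=\frac{\kappa^2}{4\pi}\int_0^{2\pi}d\varphi\int_{-\infty}^\infty
\frac{d\eta}{D(\eta,\varphi)\,D(\eta+\kappa\tau,\varphi)}\,.
\end{equation}
We now use the standard integral
\[
\int_{-\infty}^\infty\frac{e^{ik\eta}\,d\eta}{\cosh\eta+\cos\beta}
=\frac{2\pi\sinh\beta k}{\sin\beta\,\sinh\pi k}\,,\qquad 0<\beta<\pi\,.
\]
The transform $s(\nu)=\pi^{-1}\int_0^\infty\Xi\cos\nu\tau\,d\tau$ is then
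\begin{equation}\label{shape}
\boxed{\;s(\nu)=\kappa\int_0^\pi d\varphi
\left[\frac{\sinh(\beta\nu/\kappa)}{\sin\beta\,\sinh(\pi\nu/\kappa)}\right]^2,
\qquad\cos\beta=\lambda\cos\varphi\,.\;}
\end{equation}

This line has unit area and a single peak, since the integrand decreases with
$|\nu|$. For $\lambda\to0$ it becomes $(\pi/4)\,{\rm sech}^2(\pi\nu/2)$. For
$0<\lambda<1$, Laplace's method at $\varphi=\pi$ gives exponential wings,
\[
s(\nu)\sim\frac12\sqrt{\frac\pi{\lambda|\nu|}}\;
e^{-2|\nu|\arccos(\lambda)/\kappa}\,,\qquad|\nu|\to\infty\,.
\]
Equation~(\ref{pulses}) also has a simple reading. Each $\varphi$ labels a
trajectory from the unstable fixed point $(\lambda,0,\kappa)$ to the stable one
$(\lambda,0,-\kappa)$. Along it the classical value of $J$ is proportional to
$1/D$. The line is thus a weighted average of the spectra of superradiant
pulses.

For the other drives we use
$r/\sinh r=\int_0^\infty du/(\cosh u+\cosh r)$. At threshold
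$\cosh r=1+\tau^2/2$, so $\Xi=\int_0^\infty4\,du/(4\cosh^2u+\tau^2)$, and
\begin{equation}\label{crit}
s(\nu)=\int_0^\infty\frac{e^{-2|\nu|\cosh u}}{\cosh u}\,du\qquad(\lambda=1)\,.
\end{equation}
Above threshold, with $\vartheta=\sqrt{\lambda^2-1}$, we have
$\cosh r=(\lambda^2-\cos\vartheta\tau)/\vartheta^2$. Expanding the Poisson
kernel gives
\begin{equation}\label{comb}
\Xi(\tau)=\sum_{m=-\infty}^\infty I_me^{im\vartheta\tau},\quad
I_m=\vartheta^2\int_0^\infty\frac{e^{-|m|\chi}}{\sinh\chi}\,du\,,\quad
\cosh\chi=\lambda^2+\vartheta^2\cosh u\,.
\end{equation}
This is the sideband comb known from semiclassical theory~\cite{dc,dh}. Here
$e^r\le(\lambda+1)/(\lambda-1)$, so Eq.~(\ref{err}) bounds the error by
$3\gamma t(\lambda+1)^2/(\lambda-1)^2$.

Weak convergence does not determine the spectral density, because it cannot
exclude narrow lines of small weight. Below threshold we shall prove the
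following stronger statement. \emph{For each $\lambda_0<1$ there are constants
$C$ and $N_0$ such that, for all $N\ge N_0$ and $0<\lambda\le\lambda_0$,}
\begin{equation}\label{main}
\boxed{\;\sup_\nu|s_N(\nu)-s(\nu)|\le C\,N^{-1/5}.\;}
\end{equation}
From now on $N$ is large, and $C$ and $c$ denote positive constants that depend
only on $\lambda_0$. We need three ingredients: the singular values of $J$, a
localization bound for $\cL$, and a comparison of $\cK$ with $\cL$.

We begin with $J$. In the basis $|i\rangle$ with $i$ excited atoms,
$S_-|i\rangle=d_i|i-1\rangle$, where $d_i=\sqrt{i(n-i)}$. The inverse of $J$ is
upper triangular,
\[
\langle i|J^{-1}|j\rangle=-\frac{\Pi_j}{\alpha\Pi_i}\quad(i\le j)\,,\qquad
\Pi_j=\prod_{i=1}^j\frac{d_i}\alpha\,.
\]
Let $d_i>\alpha$ precisely for $i_-<i\le i_+$. Then $\Pi_j$ increases between
$i_-$ and $i_+$, and is non-increasing elsewhere.

Let $E$ be the rank-one matrix with entries $-\Pi_j/\alpha\Pi_i$ for all
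$i\le i_+$, $j\ge i_-$, and zero otherwise. It differs from $J^{-1}$ only for
$i_-\le j<i\le i_+$, for $i\le j<i_-$, and for $i_+<i\le j$. In each of these
cases $\Pi_j\le\Pi_i$. Hence $\|J^{-1}-E\|\le n/\alpha$, and
\begin{equation}\label{Z}
\Big|Z-\frac1{\alpha^2}\sum_{i\le i_+}\Pi_i^{-2}\sum_{j\ge i_-}\Pi_j^2\Big|
\le\frac{n^2}{\alpha^2}\,.
\end{equation}

Write $J=\sum_j\sigma_j|u_j\rangle\langle v_j|$, with singular values
$\sigma_1\le\sigma_2\le\dots$. As $E$ has rank one, $\sigma_2\ge\alpha/n$.
Comparison with $S_-$ also gives $\sigma_2\ge\sqrt N-\alpha$, which serves for
$\alpha<1$. On the other hand, $\sigma_1\le\alpha\Pi_{i_-}/\Pi_{i_+}$, and
$d_i/\alpha\ge1+c$ for a fixed fraction of the indices. Therefore
\begin{equation}\label{sv}
\sigma_1\le\alpha e^{-cn},\qquad\sigma_2\ge\frac1n\,,\qquad
F_N(\infty)\le\frac{n\sigma_1^2}{\alpha^2}\le ne^{-2cn}.
\end{equation}

Next we show that $\cL$ brings every state close to the stable point. We use
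the rotated spin $T_x=\kappa S_x+\lambda S_z$, $T_y=S_y$,
$T_z=\kappa S_z-\lambda S_x$. The operator $q=T_z+(n+1)/2$ has eigenvalues
$1,\dots,n$, with $q=1$ at the stable point, and
$T_+|q\rangle=\sqrt{q(n-q)}\,|q+1\rangle$. With $\mu_\pm=(1\pm\kappa)/2$,
\begin{equation}\label{rot}
J=\mu_+T_--\mu_-T_+-\lambda(q-\tfrac12)\,,\qquad
\hat z\equiv\frac{2S_z}n=-\kappa+\frac2n\left[\lambda T_x+\kappa(q-\tfrac12)\right].
\end{equation}

Let $h(q)$ be a power of $q$ times a power of $n$. We write $O[h]$ for a matrix
that, in the eigenbasis of $q$, vanishes outside the five central diagonals and
has entries bounded by $Ch(q)$ in row $q$. A Hermitian $O[h]$ matrix is at most
$Ch(q)$ as an operator. Moving a power $q^k$ through an $O[h]$ matrix costs
$O[hq^{k-1}]$. In this notation $T_\pm$ and $J$ are $O[\sqrt{nq}\,]$, and
$\hat z+\kappa$ is $O[\sqrt{q/n}\,]$.

For Hermitian $R$, Eq.~(\ref{L}) can be written as
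\[
\cL R=\frac1n\left([J,R]J^\dagger+{\rm h.c.}\right)-\{\hat z,R\}\,.
\]
We apply this to $q^{-p}$, where $p$ is $2$ or $12$. Setting
$Q=\mu_+T_-+\mu_-T_+$, we have
$[J,q^{-p}]=-pq^{-p-1}Q+O[q^{-p-2}\sqrt{nq}\,]$. Moreover, by Eq.~(\ref{rot}),
\begin{align*}
QJ^\dagger+JQ^\dagger
&=2\mu_+^2T_-T_+-2\mu_-^2T_+T_-
-\lambda\left[Q(q-\tfrac12)+(q-\tfrac12)Q^\dagger\right]\\
&=2\kappa\,q(n-q)-2\lambda\,q^{1/2}T_x\,q^{1/2}+O[n]\\
&=n\,q^{1/2}(\kappa-\hat z)\,q^{1/2}+O[n]\,.
\end{align*}
Collecting terms, we find
\begin{align}
\cL q^{-p}&=q^{-p/2}\left[(p-2)\hat z-p\kappa\right]q^{-p/2}+O[q^{-p-1}]
\nonumber\\
&\le\Big[-2\kappa+(p-2)\big(C\sqrt{q/n}-2\kappa\big)+\frac Cq\Big]q^{-p}.
\label{super}
\end{align}

Now take $R=n^{2-p}q^{-2}+\delta q^{-p}$, which lies between $\delta q^{-p}$ and
$(1+\delta)q^{-p}$. The middle term in the last line of Eq.~(\ref{super}) is
absent for $p=2$. For $p=12$ it is positive only when $q>cn$, and there
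$q^{-p}\le c^{2-p}n^{2-p}q^{-2}$. A small enough constant $\delta>0$ therefore
gives $\cL R\le(-\frac32\kappa+C/q)R$. For $W=R^{-1}$, which is comparable to
$q^p$, this implies
\begin{equation}\label{W}
W(\cL R)W\le-\kappa W+C\,.
\end{equation}

Let $\rho_\tau$ be a density matrix evolving under $\cL$. The Cauchy--Schwarz
inequality gives
\[
2\,|\tr(\rho WJ\rho J^\dagger)|
\le\|\rho WJW^{-1/2}\|^2+\|W^{1/2}\rho J^\dagger\|^2 .
\]
In the derivative of $\tr(\rho W\rho)$, the last term here cancels the
contribution of $\rho J^\dagger J$. What remains is
$\partial_\tau\tr(\rho W\rho)\le\tr[\rho W(\cL R)W\rho]$. By Eq.~(\ref{W}) and
$\tr\rho^2\le1$, we arrive at the localization bound
\begin{equation}\label{loc}
\|q^{p/2}\rho_\tau\|^2\le C\left(e^{-\kappa\tau}\|q^{p/2}\rho_0\|^2+1\right).
\end{equation}

As a consequence, every state soon becomes almost dark. For $p=12$ and
$\kappa\tau\ge12\ln n$, Eq.~(\ref{loc}) gives
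$\langle q^5\rangle\le\|q^{-1}\|\,\|q^6\rho_\tau\|\le C$. Furthermore,
\[
\hat z\le-\kappa+C\sqrt{q/n}\le-\kappa/2+C(q/n)^4,\qquad
J^\dagger q^4J=O[nq^5]\,,
\]
so that
\[
\cL^\dagger(J^\dagger J)=2J^\dagger\hat zJ\le-\kappa J^\dagger J+Cn^{-3}q^5 .
\]
Since $J^\dagger J\le n^2$, integration over a further time $5\kappa^{-1}\ln n$
yields, for any initial state,
\begin{equation}\label{dark}
\tr(J^\dagger J\rho_{\tau_*})\le Cn^{-3},\qquad\tau_*=17\kappa^{-1}\ln n\,.
\end{equation}

We now carry these bounds over to $\cK$, by a variant of Lindblad's dissipation
inequality~\cite{lindblad}. Let $X_\tau=e^{\tau\cK^\dagger}X_0$, where
$\cK^\dagger X=(2JXJ^\dagger-JJ^\dagger X-XJ^\dagger J)/n$. Direct substitution
shows that
\[
\partial_\tau(X^\dagger X)=\cL(X^\dagger X)
-\frac2n\,[J^\dagger,X]^\dagger[J^\dagger,X]\,.
\]
Because $e^{\tau\cL}$ preserves positivity,
\begin{equation}\label{schwarz}
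X_\tau^\dagger X_\tau\le e^{\tau\cL}(X_0^\dagger X_0)\,.
\end{equation}

First take $X_0=\mathsf e$, so that $\rho_0=1/n$ and $\|q\rho_0\|^2\le n$. By
Eq.~(\ref{schwarz}), $|(X_\tau)_{qq}|^2\le(\rho_\tau)_{qq}$. H\"older's
inequality and Eq.~(\ref{loc}) with $p=2$ then give
\begin{equation}\label{mid}
|F_N(\tau)|\le\frac1{\sqrt n}\sum_q(\rho_\tau)_{qq}^{1/2}
\le\frac{\|q\rho_\tau\|^{1/2}}{\sqrt n}\Big(\sum_qq^{-2/3}\Big)^{3/4}
\le C\Big(e^{-\kappa\tau}+\frac1n\Big)^{1/4}.
\end{equation}

Second, let $X_0$ be any matrix of unit norm. Then $X_0^\dagger X_0$ is a density
matrix, and Eqs.~(\ref{dark}) and (\ref{schwarz}) give
$\|X_{\tau_*}J^\dagger\|\le Cn^{-3/2}$. The rotation $U=e^{i\pi S_x}$ exchanges
$J$ and $J^\dagger$, so the isometry $Y\mapsto UY^\dagger U^\dagger$ turns $\cK$
into $\cK^\dagger$. Hence $Y_\tau=e^{\tau\cK}Y_0$, with $\|Y_0\|=1$, likewise
satisfies $\|J^\dagger Y_{\tau_*}\|\le Cn^{-3/2}$.

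Suppose that $Y_0$ is orthogonal to
$(J^\dagger)^{-1}=\sum_j\sigma_j^{-1}|u_j\rangle\langle v_j|$. Then so is
$Y_\tau$, and therefore
$|\langle u_1|Y_\tau|v_1\rangle|\le\sqrt n\,\sigma_1/\sigma_2$. Let $P_u$ and
$P_v$ project on $|u_1\rangle$ and $|v_1\rangle$. We have
$1-P_u\le JJ^\dagger/\sigma_2^2$ and $1-P_v\le J^\dagger J/\sigma_2^2$, and
\[
(X,Y)=(X,(1-P_u)Y)+(X(1-P_v),P_uY)+(X,P_uYP_v)\,.
\]
Applying this at time $\tau_*$ and using Eq.~(\ref{sv}), we get
\[
|(X_0,e^{2\tau_*\cK}Y_0)|\le
\frac{\|J^\dagger Y_{\tau_*}\|+\|X_{\tau_*}J^\dagger\|+\sqrt n\,\sigma_1}{\sigma_2}
\le Cn^{-1/2}.
\]
So $e^{2\tau_*\cK}$ has norm at most $Cn^{-1/2}$ on the invariant subspace
orthogonal to $(J^\dagger)^{-1}$. Iterating, we obtain
\begin{equation}\label{tail}
\int_{2\tau_*}^\infty|F_N(\tau)-F_N(\infty)|\,d\tau\le Cn^{-1/2}\ln n\,.
\end{equation}

It remains to put the estimates together. Let $\tau_1=(4/5\kappa)\ln n$. Since
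$e^r\le2e^{\kappa\tau}/\kappa^2$, Eq.~(\ref{err}) gives
$|F_N-\Xi|\le12e^{\kappa\tau}/n\kappa^5$, whose integral over $[0,\tau_1]$ is at
most $Cn^{-1/5}$. By Eq.~(\ref{mid}), the integral of $|F_N|$ over
$[\tau_1,2\tau_*]$ is at most $C(n^{-1/5}+n^{-1/4}\ln n)$. Since
$r\ge\kappa\tau$, we have $\Xi\le Ce^{-\kappa\tau/4}$, so the integral of $\Xi$
beyond $\tau_1$ is at most $Cn^{-1/5}$. Finally, $2\tau_*F_N(\infty)$ is
exponentially small by Eq.~(\ref{sv}). Adding Eq.~(\ref{tail}), we find
\[
\int_0^\infty|F_N(\tau)-F_N(\infty)-\Xi(\tau)|\,d\tau\le Cn^{-1/5},
\]
which proves Eq.~(\ref{main}).

The height of the line is set by $Z$, a static quantity of the kind studied in
Refs.~\cite{dc,br}, and it follows from Eq.~(\ref{Z}). Fix $0<\lambda<1$. The
function $\ln(d_i^2/\alpha^2)$ vanishes at $i=n(1\pm\kappa)/2$, with slopes
$\mp4\kappa/n\lambda^2$. By Laplace's method, each sum in Eq.~(\ref{Z}) is its
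largest term times $(\pi n\lambda^2/2\kappa)^{1/2}[1+O(n^{-1/2})]$. The
Euler--Maclaurin formula gives
\[
\ln\frac{\Pi_{i_+}^2}{\Pi_{i_-}^2}
=\frac n2\int_{-\kappa}^\kappa\ln\frac{1-z^2}{\lambda^2}\,dz+O(n^{-1})
=2n({\rm artanh}\,\kappa-\kappa)+O(n^{-1})\,.
\]
Thus $Z=(2\pi/\kappa n)\,e^{2n({\rm artanh}\,\kappa-\kappa)}[1+O(n^{-1/2})]$.
By Eqs.~(\ref{S}) and (\ref{main}), the spectrum is, uniformly in $\omega$,
\begin{equation}\label{final}
\boxed{\;\cS(\omega)=\frac\kappa{2\pi\gamma}\,
e^{-2(N+1)({\rm artanh}\,\kappa-\kappa)}
\left[s\!\left(\frac\omega{(N+1)\gamma}\right)+O(N^{-1/5})\right].\;}
\end{equation}

In Ref.~\cite{mm} it is $g/\gamma$ that is held fixed as $N$ grows, so that
$\lambda=O(1/N)$. This case is covered by Eq.~(\ref{main}), which is uniform in
$\lambda$. Now $d_i^2\ge N>\alpha^2$ for $1\le i\le N$, so $i_-=0$ and $i_+=N$.
Each sum in Eq.~(\ref{Z}) is dominated by one term, and
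$Z=(N!)^2\alpha^{-2N-2}[1+O(1/N)]$. Hence
\begin{equation}\label{fixedg}
\cS(\omega)=\frac{(g/\gamma)^{2N+2}}{N\gamma\,(N!)^2}
\left[\frac\pi4\,{\rm sech}^2\frac{\pi\omega}{2(N+1)\gamma}+O(N^{-1/5})\right].
\end{equation}
A central peak that grows as $N$ decreases is indeed present, as anticipated in
Ref.~\cite{mm}. However, its height falls factorially instead of as a power of
$N$, and its limiting shape is not a rational function. The larger peak found
there does not survive once the deformation is also kept in the coupling to the
vacuum.

To sum up, number conservation leads to a deformed Lorentz generator, whose
matrix element (\ref{F}) gives the spectrum for any number of atoms. It connects
the Mollow triplet with the limiting forms (\ref{shape}), (\ref{crit}) and
(\ref{comb}). Below threshold it yields both the size and the shape of the
inelastic light that the Gaussian approximation misses.

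Our results assume exact resonance and purely collective decay. A detuning
cannot be absorbed in $J$, and either it or single-atom losses may be expected
to mask the exponentially small signal in a large sample. The natural setting
for an observation is therefore a small condensate, for which Eq.~(\ref{cf}) is
exact. At and above threshold we have established weak convergence only, and we
do not claim that the exponent $1/5$ is optimal.

\end{document}
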